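\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\def\X{\boldsymbol{X}}\def\Y{\boldsymbol{Y}}\def\Z{\boldsymbol{Z}}
\def\A{\boldsymbol{A}}\def\U{\boldsymbol{U}}\def\V{\boldsymbol{V}}\def\G{\boldsymbol{G}}
\def\E{\mathsf{E}}\def\T{\mathsf{T}}\def\Tr{\operatorname{Tr}}
\def\F{\mathcal{F}}\def\Qt{\widetilde{Q}}\def\snr{\mathsf{snr}}
\newcommand{\nn}[1]{\|#1\|_{*}}

\begin{document}
\title{On MMSE Properties of Codes for the MIMO Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All ``good'' (capacity achieving) codes for the two-user scalar Gaussian broadcast channel (BC) are known to have the minimum mean-square error (MMSE) function of a superposition code. This work treats the Gaussian BC with any number of users and antennas, degraded or not, at every Pareto optimal rate point. The MMSE matrix of every good code is determined on an explicit chain of intervals of signal-to-noise ratio (SNR) matrices, with a finite blocklength error bound of optimal order in the gap to capacity. Unlike in the scalar case, it is not determined at all SNRs: when the optimal signal layers have full rank, good codes disagree at every positive definite SNR matrix outside the closed intervals. Finally, we show that dirty paper coding is necessary. When the users have distinct weights, every good code splits into layers, and each receiver can reconstruct Costa's auxiliary codeword given side information of zero rate.
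\end{abstract}

\section{Introduction}
A codeword sent over a Gaussian channel also reaches receivers for which it was not designed. The minimum mean-square error (MMSE) at such a receiver measures the part of the transmission that it cannot cancel. On the scalar point-to-point channel all ``good'' (capacity achieving) code sequences have the same MMSE. It equals that of a Gaussian input below the design signal-to-noise ratio (SNR), and vanishes above it \cite{PSS,MGS}. A finite blocklength form is given in \cite{RP}, and codes below capacity are studied in \cite{BS}.

For the two-user scalar broadcast channel (BC), Merhav, Guo and Shamai \cite{MGS} computed the MMSE of a typical superposition code. Bustin, Schaefer, Poor and Shamai \cite[Theorem 6]{BSPS} proved that every information stable good sequence behaves in the same way. With unit power, SNRs $\snr_z<\snr_y$ and power split $\beta$, the limiting MMSE at SNR $\gamma$ is
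\begin{equation}\label{eq:scalar}
\frac1{1+\gamma}\ \text{ on }[0,\snr_z),\qquad \frac{\beta}{1+\beta\gamma}\ \text{ on }[\snr_z,\snr_y),\qquad 0\ \text{ on }[\snr_y,\infty).
\end{equation}
To our knowledge this has remained the most general result of its kind for the BC; see the survey \cite{DBPS}.

The multiple-input/multiple-output (MIMO) BC is in general not degraded. Weingarten, Steinberg and Shamai \cite{WSS} showed that dirty paper coding (DPC) \cite{Costa,YC} achieves its capacity region, by comparing the channel with an enhanced degraded one. Other converse arguments, for the general channel or for special cases, appear in \cite{LV,EU,BPPS,GN}. These works identify the optimal rates and single-letter distributions. Our subject is the codes themselves.

Theorem \ref{thm:main} extends \eqref{eq:scalar} to every MIMO BC under a total power constraint. It holds at finite blocklength and requires no information stability. The SNR is now a matrix, and the three intervals in \eqref{eq:scalar} become $K+1$ intervals in the positive semidefinite order, where $K$ is the number of users. These intervals do not cover the cone, and one would like to know the MMSE everywhere. Theorem \ref{thm:sharp} shows that this is impossible: for layers of full rank, the closed intervals are exactly the set on which the mutual information of all good codes agrees.

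Two further results need no rank assumption. Theorem \ref{thm:dpc} shows that every good code has the structure of a dirty paper code. Theorem \ref{thm:sat} finds exactly the receivers at which the later layers of every good code act as Gaussian noise.

\underline{Notation:} Bold letters denote random matrices with $n$ columns, one for each channel use. The letter $\Z$, with or without indices, denotes standard Gaussian noise independent of everything else. We write $\|\cdot\|$ for the Frobenius norm, $\preceq$ for the positive semidefinite order, and $[S,S']=\{T:S\preceq T\preceq S'\}$. Logarithms are natural, and $c$ denotes a positive constant that may change from line to line.

Section \ref{sec:prelim} gives the definitions and tools. Section \ref{sec:bc} treats the MMSE of good codes, and Section \ref{sec:layers} their layered structure. Section \ref{sec:summary} concludes.

\section{Preliminary Definitions}\label{sec:prelim}
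\subsection{The Code Sequences}
The transmitter has $t$ antennas. Receiver $k\in\{1,\dots,K\}$ observes $\Y_k=H_k\X+\Z_k$, where $H_k\ne0$ is a real matrix and $\X$ is $t\times n$. An $(n,R,\epsilon)$ code has independent uniform messages $W_k$, each taking $e^{nR_k}$ values. The encoder may be stochastic and satisfies $\E\|\X\|^2\le nP$, where $P>0$. Receiver $k$ decodes $W_k$ with average error probability at most $\epsilon$. We write $W^k=(W_1,\dots,W_k)$.

\subsection{The I-MMSE Approach}
An observation $H\X+\Z$ is equivalent to $\Y_S=S^{1/2}\X+\Z$, where $S=H^\T H$ is its \emph{SNR matrix}. Put $S_k=H_k^\T H_k$. SNR matrices of observations with independent noises add, so $\Y_S$ is a degraded version of $\Y_{S'}$ when $S\preceq S'$. For side information $V$ independent of the noise, let
\[
i(S|V)=\tfrac1nI(\X;\Y_S|V),\qquad M(S|V)=\tfrac1n\E\big[(\X-\hat\X)(\X-\hat\X)^\T\big],
\]
where $\hat\X=\E[\X|\Y_S,V]$. For $V=W^k$ we write $i_k(S)$ and $M_k(S)$, so $i_0$ and $M_0$ are the unconditioned quantities. The I-MMSE relationship \cite{GSV,PV,RPD} states that $\nabla_S\,i(S|V)=\frac12M(S|V)$. In particular these functions $i$ are Lipschitz, uniformly over all codes.

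A Gaussian input of covariance $Q$ has mutual information and MMSE matrix
\[
C(S,Q)=\tfrac12\log\det(I+SQ)=C(Q,S),\qquad \Psi(Q,S)=(I+QS)^{-1}Q.
\]
We will use $\nabla_SC=\frac12\Psi(Q,S)$, $\nabla_QC=\frac12\Psi(S,Q)$, and
\begin{equation}\label{eq:alg}
\Psi(\Psi(Q,S),S')=\Psi(Q,S+S'),\qquad C(S,Q+B)-C(S,Q)=C(\Psi(S,Q),B).
\end{equation}
The map $\Psi(\cdot,S)$ is a bijection from the positive semidefinite cone onto $\{M\succeq0:S^{1/2}MS^{1/2}\prec I\}$. Both it and its inverse preserve $\preceq$. This is clear on invertible matrices, where $\Psi(Q,S)=(Q^{-1}+S)^{-1}$, and extends by continuity.

The next lemma is a matrix form of the known ``single crossing point'' property \cite{GWSV,BPPS,RPD}. A proof is included in Appendix \ref{app:cross}.

\begin{lem}\label{lem:cross}
There is a unique $\Qt(S)\succeq0$ with $M(S|V)=\Psi(\Qt(S),S)$. It satisfies $\Qt(0)=M(0|V)$ and $\Tr\Qt(S)\le P$. If $S\preceq S'$, then $\Qt(S')\preceq\Qt(S)$ and
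\begin{equation}\label{eq:cross}
C(S',\Qt(S'))-C(S,\Qt(S'))\le i(S'|V)-i(S|V)\le C(S',\Qt(S))-C(S,\Qt(S)).
\end{equation}
\end{lem}
We write $\Qt_k$ for this function when $V=W^k$.

\section{The MIMO Gaussian Broadcast Channel}\label{sec:bc}
\subsection{Model and Definitions}
The capacity region is convex, so each Pareto optimal point maximizes a weighted sum $\sum_k\mu_kR_k$ with nonnegative weights. Messages of weight zero can be regarded as private randomness of the encoder. After relabeling we may therefore assume $\mu_1\ge\dots\ge\mu_K>0$. Set $\mu_0=2\mu_1$ and $\mu_{K+1}=0$.

We obtain the enhanced channel of \cite{WSS} from the dual multiple-access problem \cite{VJG,Yu}. Let $\Sigma_1,\dots,\Sigma_K\succeq0$ maximize
\begin{equation}\label{eq:mac}
\sum_{k=1}^K(\mu_k-\mu_{k+1})\log\det\Phi_k,\qquad \Phi_k=I+\sum_{j\le k}H_j^\T\Sigma_jH_j,
\end{equation}
subject to $\sum_k\Tr\Sigma_k\le P$. With $\Phi_0=I$ and $N_{K+1}=0$, define
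\begin{equation}\label{eq:def}
N_k=\sum_{j\ge k}(\mu_j-\mu_{j+1})\Phi_j^{-1},\quad T_k=N_k^{-1},\quad Q_k=\mu_{k+1}\Phi_k^{-1}-N_{k+1},\quad B_k=Q_{k-1}-Q_k.
\end{equation}
Here $Q_k$ is defined for $0\le k\le K$ and the other matrices for $1\le k\le K$. We fix the common scale of the weights so that the largest eigenvalue among all the matrices $H_kN_kH_k^\T$ is $1$. We also put $T_0=0$. Any condition involving $T_{K+1}$ as an upper bound is void.

\begin{lem}\label{lem:dual}
We have $S_k\preceq T_k$, $\ 0\prec T_1\preceq\dots\preceq T_K$, $\ B_k\succeq0$, $\ Q_K=0$, $\ \Tr Q_0=P$, and
\begin{equation}\label{eq:prop}
Q_k+N_k=\mu_k\Phi_k^{-1},\qquad \Psi(S_k,Q_k)B_k=\Psi(T_k,Q_k)B_k .
\end{equation}
Consequently
\[
R_k^*:=C(T_k,Q_{k-1})-C(T_k,Q_k)=C(S_k,Q_{k-1})-C(S_k,Q_k).
\]
Moreover, $H_k$ is injective on the range of $B_k$, and $B_k\succ0$ implies $S_k=T_k$.
\end{lem}
The proof is in Appendix \ref{app:dual}. We call $B_k$ the covariance of \emph{layer} $k$.

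We use the DPC theorem \cite{Costa,YC,WSS} in the following form. Let $Q'_0\succeq\dots\succeq Q'_L=0$ with $\Tr Q_0'\le P$, and assign message $l$ to a receiver with SNR matrix $S'_l$. There is a code sequence with $\epsilon\to0$ whose $l$th rate tends to $C(S'_l,Q'_{l-1})-C(S'_l,Q'_l)$. Its codeword is a sum of $L$ signals, the $l$th being a function of the first $l$ messages. The sum $\V$ of the last $L-l$ signals satisfies $\frac1n\E\V\V^\T\to Q'_l$.

Thus $C_\mu=\sum_k\mu_kR_k^*$ is achievable. It is the weighted sum capacity, as the proof of Theorem \ref{thm:main} also shows.

\begin{dfn}
The \emph{deficit} of an $(n,R,\epsilon)$ code is
\[
\delta=\Big(C_\mu-\sum_k\mu_kR_k\Big)^++\epsilon+\frac1n.
\]
A code sequence is \emph{good} if $\delta\to0$.
\end{dfn}

\subsection{Main Results}
Let $\mathcal K=\{0\le k\le K:\mu_k>\mu_{k+1}\}$. This set contains $0$ and $K$, and for $k\notin\mathcal K$ we have $T_k=T_{k+1}$.

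\begin{thm}\label{thm:main}
Let $k\in\mathcal K$. Every code satisfies
\begin{align}
\|M_0(S)-\Psi(Q_k,S)\|&\le c\sqrt\delta\qquad\text{if }\ T_k\preceq S\prec T_{k+1},\label{eq:main1}\\
\|M_k(S)-\Psi(Q_k,S)\|&\le c\sqrt\delta\qquad\text{if }\ 0\prec S\prec T_{k+1},\label{eq:main2}
\end{align}
where $c$ depends only on $S$, the channel, $P$ and the weights.
\end{thm}

Write $u_k(S)=\sum_{j\le k}R_j^*+C(S,Q_k)$.

\begin{cor}\label{cor:mi}
For every good sequence and every $k\in\mathcal K$ we have $\sum_{j\le k}R_j\to\sum_{j\le k}R_j^*$, and
\[
i_k(S)\to C(S,Q_k)\ \text{ on }[0,T_{k+1}],\qquad i_0(S)\to u_k(S)\ \text{ on }[T_k,T_{k+1}].
\]
Moreover, $\limsup i_0(S)\le u_k(S)$ for all $S\succeq0$.
\end{cor}

\begin{rem}
For the scalar two-user channel with $P=1$ and $0<\beta<1$ we have $T_1=\snr_z$, $T_2=\snr_y$ and $Q_1=\beta$. Thus \eqref{eq:main1} gives \eqref{eq:scalar}, endpoints included. The cases $\beta\in\{0,1\}$ correspond to $K=1$.

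The exponent $\frac12$ cannot be improved. Good superposition codes with a nearby split $\beta'$ have limiting deficit $O((\beta'-\beta)^2)$, while their MMSE on $(\snr_z,\snr_y)$ differs from \eqref{eq:scalar} by order $|\beta'-\beta|$.
\end{rem}

In the scalar case the intervals cover all SNRs. The next theorem shows that for matrices the uncovered region is a real feature of good codes.

\begin{thm}\label{thm:sharp}
Assume $\mu_1>\dots>\mu_K$ and $B_k\succ0$ for all $k$. Let $S\succeq0$.
\begin{enumerate}
\item The largest limit of $i_0(S)$ over good sequences is $\min_ku_k(S)$.
\item All good sequences have the same limit of $i_0(S)$ if and only if $S\in\bigcup_{k=0}^K[T_k,T_{k+1}]$.
\item If $S\succ0$ lies outside this union, good sequences attain a continuum of different limits of $M_0(S)$.
\end{enumerate}
\end{thm}

The hypothesis forces $T_k=S_k$, so the channel is degraded. Conversely, it holds for suitable weights whenever $0\prec S_1\prec\dots\prec S_K$ and $P$ is large. Indeed, choose the gaps $\mu_k-\mu_{k+1}$ so that $\Phi_k=(\mu_k-\mu_{k+1})(S_k^{-1}-S_{k+1}^{-1})^{-1}$, with $S_{K+1}^{-1}=0$, increases strictly from $\Phi_0=I$. Then $T_k=S_k$, and the optimality conditions of the concave problem \eqref{eq:mac} hold for the resulting power.

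\subsection{Proofs for the MIMO Gaussian BC}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We integrate along a path of noise covariances, as in \cite{LV,EU}, and keep the remainder exactly.

\emph{Step 1: An identity for the weighted sum.}
For $0\le k\le K$ and $\nu\in[\mu_{k+1},\mu_k]$ with $\nu>0$, put
\[
N(\nu)=\nu\Phi_k^{-1}-Q_k=N_{k+1}+(\nu-\mu_{k+1})\Phi_k^{-1}\succ0,\qquad S(\nu)=N(\nu)^{-1},
\]
and $e_k(\nu)=i_k(S(\nu))-C(S(\nu),Q_k)$. Then $S(\mu_{k+1})=T_{k+1}$ for $k<K$, and $S(\mu_k)=T_k$ for $k\ge1$.

Abbreviate $N=N(\nu)$, $S=S(\nu)$ and $\Qt=\Qt_k(S)$. We have $dS/d\nu=-S\Phi_k^{-1}S$, and $S\Psi(Q,S)S=S-(N+Q)^{-1}$ for every $Q\succeq0$. Since $\nu\Phi_k^{-1}=N+Q_k$, the I-MMSE relationship gives
\[
\nu e_k'(\nu)=\tfrac12\big(\Tr\Xi-t\big),\qquad \Xi=(N+Q_k)(N+\Qt)^{-1}.
\]
Also $e_k=a_k(\nu)-\frac12\log\det\Xi$, where $a_k(\nu)=i_k(S)-C(S,\Qt)$. Hence
\begin{equation}\label{eq:deriv}
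(\nu e_k)'=a_k(\nu)+d_k(\nu),\qquad d_k(\nu)=\tfrac12\big(\Tr\Xi-t-\log\det\Xi\big).
\end{equation}
Here $a_k\ge0$ by \eqref{eq:cross} applied to the pair $0\preceq S$, and $d_k\ge0$ because $\Xi$ has positive eigenvalues.

As $\nu\to0$ we have $e_K(\nu)=O(\log\frac1\nu)$, so $\nu e_K(\nu)\to0$. Integrating \eqref{eq:deriv} and summing over $k$ gives
\begin{equation}\label{eq:identity}
\sum_{k=1}^K\mu_k\big[i_{k-1}(T_k)-i_k(T_k)\big]=C_\mu+\mu_0e_0(\mu_0)-\sum_{k=0}^K\int_{\mu_{k+1}}^{\mu_k}(a_k+d_k)\,d\nu .
\end{equation}
At $k=0$ and $\nu=\mu_0$ we have $N+Q_0=\mu_0I$ and $\Tr M_0(0)\le\Tr Q_0$. By \eqref{eq:cross} and the arithmetic-geometric mean inequality,
\[
e_0(\mu_0)\le\tfrac12\log\det\big((N+M_0(0))/\mu_0\big)\le0.
\]

\emph{Step 2: The remainder is small.}
The messages are independent and $S_k\preceq T_k$, so $I(W_k;\Y_k)\le I(W_k;\Y_{T_k}|W^{k-1})$. Fano's inequality gives
\begin{equation}\label{eq:fano}
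(1-\epsilon)R_k\le i_{k-1}(T_k)-i_k(T_k)+1/n.
\end{equation}
Together with \eqref{eq:identity}, this yields
\begin{equation}\label{eq:small}
\sum_{k=0}^K\int_{\mu_{k+1}}^{\mu_k}(a_k+d_k)\,d\nu\le c\delta .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:main2}.}
Fix $k\in\mathcal K$ and $0\prec S\prec T_{k+1}$. There is a compact interval of positive length in $(\mu_{k+1},\mu_k)$, independent of the code, on which $S\preceq S(\nu)$. By \eqref{eq:small} it contains a point $\nu$ with $a_k(\nu)+d_k(\nu)\le c\delta$. Let $\Qt=\Qt_k(S(\nu))$.

The matrices $N(\nu)+\Qt$ and $N(\nu)+Q_k$ lie in a fixed compact set of positive definite matrices. On bounded subsets of $(0,\infty)$ we have $\xi-1-\log\xi\ge(\xi-1)^2/c$. Therefore
\[
\|\Qt-Q_k\|^2\le c\,d_k(\nu)\le c\delta.
\]
Next, $E=\Qt_k(S)-\Qt\succeq0$ by Lemma \ref{lem:cross}. Using \eqref{eq:cross} twice, and then the concavity of $C(S,\cdot)$,
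\[
a_k(\nu)\ge i_k(S)-C(S,\Qt)\ge C(S,\Qt_k(S))-C(S,\Qt)\ge\tfrac12\Tr\big[E\,(S^{-1}+\Qt_k(S))^{-1}\big]\ge\Tr E/c .
\]
All these matrices are bounded, so we conclude that
\begin{equation}\label{eq:Qclose}
\|\Qt_k(S)-Q_k\|\le c\sqrt\delta .
\end{equation}
Since $\Psi(\cdot,S)$ is Lipschitz, \eqref{eq:main2} follows.

\emph{Step 4: Proof of \eqref{eq:main1}.}
Let $k=0$ and $0\preceq S\prec T_1$. For a small fixed $\theta>0$, \eqref{eq:Qclose} gives
\[
\Qt_0(S)\succeq\Qt_0(S+\theta I)\succeq Q_0-c\sqrt\delta\,I.
\]
Since $\Tr\Qt_0(S)\le\Tr Q_0$, the bound \eqref{eq:Qclose} holds at $S$ as well.

Let $k\ge1$ and $S\succeq T_k$. Then $\Y_S$ can simulate each of the receivers $1,\dots,k$, so it decodes $W=W^k$ with error probability at most $K\epsilon$. Let $W'$ be a conditionally independent copy of $W$ given $\Y_S$. Then $\Pr(W\ne W')\le2K\epsilon$.

Put $f(\Y_S,W)=\E[\Z|\Y_S,W]$, where $\Z$ is the noise in $\Y_S$. By Jensen's inequality $\E\|f\|^4\le\E\|\Z\|^4\le cn^2$. The Cauchy--Schwarz inequality now gives
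\[
n\Tr\big[S(M_0(S)-M_k(S))\big]=\E\big\|f-\E[f|\Y_S]\big\|^2=\tfrac12\E\big\|f(\Y_S,W)-f(\Y_S,W')\big\|^2\le cn\sqrt\epsilon .
\]
As $S\succ0$ and $M_0(S)\succeq M_k(S)$, \eqref{eq:main1} follows from \eqref{eq:main2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:mi}]
For $0\prec S\prec T_{k+1}$, integrate \eqref{eq:main2} along the ray from $0$ to $S$, using bounded convergence. This gives $i_k(S)\to C(S,Q_k)$. The uniform Lipschitz bound extends the limit to $[0,T_{k+1}]$.

Let $k'<k$ be consecutive elements of $\mathcal K$. Both $\mu_j$ and $T_j$ are constant on the block $k'<j\le k$. Summing \eqref{eq:fano} over the block gives $\limsup\sum_jR_j\le\sum_jR_j^*$. Since the weighted total tends to $C_\mu$, each block sum converges to this bound.

The difference $i_0(S)-i_k(S)=\frac1nI(W^k;\Y_S)$ is at most $\sum_{j\le k}R_j$. For $S\succeq T_k$ it equals that sum up to $o(1)$, by Fano's inequality. This gives the limit of $i_0$.

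Finally, apply \eqref{eq:cross} to $\theta I\preceq S+\theta I$ and use \eqref{eq:Qclose}. For every small $\theta>0$ we get $\limsup i_k(S)\le C(S+\theta I,Q_k)$. Letting $\theta\to0$ proves the last claim.
\end{IEEEproof}

For Theorem \ref{thm:sharp} we need the mutual information of random superposition codes. The formula below is a matrix version of the generalized random energy model computation in \cite{Derrida,MGS}. It is proved in Appendix \ref{app:tree}.

\begin{lem}\label{lem:tree}
Under the hypothesis of Theorem \ref{thm:sharp}, let $Q_0=Q'_0\succeq\dots\succeq Q'_L=0$ be a chain of distinct matrices that includes all the $Q_k$. For a step $l$ lying between $Q_{k-1}$ and $Q_k$, set $r_l=C(S_k,Q'_{l-1})-C(S_k,Q'_l)$. There is a good sequence such that, for all $S\succeq0$,
\begin{equation}\label{eq:tree}
i_0(S)\to\min_{0\le l\le L}\big[r_1+\dots+r_l+C(S,Q'_l)\big].
\end{equation}
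\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:tree} for the chain $(Q_k)$ itself gives the limit $\min_ku_k(S)$. Together with Corollary \ref{cor:mi}, this proves 1) and the ``if'' part of 2).

Let $S$ lie outside the union, and let $k$ minimize $u_k(S)$. Recall that $\Psi(\cdot,Q_k)$ and its inverse preserve order. At least one of the following two cases occurs.
\begin{itemize}
\item $k<K$ and $S\not\preceq T_{k+1}$. Put $T=T_{k+1}$, choose $v$ with $v^\T\Psi(S,Q_k)v>v^\T\Psi(T,Q_k)v$, and let $Q'=Q_k-svv^\T$.
\item $k>0$ and $S\not\succeq T_k$. Put $T=T_k$, choose $v$ with $v^\T\Psi(S,Q_k)v<v^\T\Psi(T,Q_k)v$, and let $Q'=Q_k+svv^\T$.
\end{itemize}
The layers are positive definite, so for small $s>0$ we may insert $Q'$ into the chain next to $Q_k$. This adds one term to the minimum in \eqref{eq:tree}, namely
\begin{align*}
u'(S)&=\sum_{j\le k}R_j^*+C(T,Q_k)-C(T,Q')+C(S,Q')\\
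&=u_k(S)+\tfrac12\Tr\big[(Q'-Q_k)(\Psi(S,Q_k)-\Psi(T,Q_k))\big]+O(s^2).
\end{align*}
For small $s$ this is strictly less than $u_k(S)=\min_ju_j(S)$, which proves 2).

By continuity, $i_0$ converges to $u'$ on a neighborhood of $S$ for this sequence. Let $S\succ0$ and $E\succeq0$. Since $M_0$ is nonincreasing, $\frac12\Tr(EM_0(S))$ lies between the forward and backward difference quotients of $i_0$ at $S$ in the direction $E$. Hence $M_0(S)\to2\nabla u'(S)=\Psi(Q',S)$. Different values of $s$ give different limits, which proves 3).
\end{IEEEproof}

\section{The Layers of a Good Code}\label{sec:layers}
\subsection{Model and Definitions}
In this section the channel is arbitrary and $\mu_1>\dots>\mu_K$. Corollary \ref{cor:mi} then gives $R_k\to R_k^*$ along every good sequence. We write $\langle\U,\V\rangle=\frac1n\E\U\V^\T$, and $\U\approx\V$ if $\frac1n\E\|\U-\V\|^2\to0$.

Fix a good sequence. By \eqref{eq:main2}, we can choose $\theta_n\downarrow0$ so slowly that $M_k(\theta_nI)\to Q_k$ for all $k$. Define
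\[
\Theta=\sqrt{\theta_n}\,\X+\Z_0,\qquad\F_k=(\Theta,W^k),
\]
and, with $\A_0=0$,
\[
\A_k=\E[\X|\F_k],\qquad \X_k=\A_k-\A_{k-1}\qquad(1\le k\le K).
\]
We call $\X_k$ the $k$th \emph{layer} of the code. The observation $\Theta$ has zero rate, since $I(\X;\Theta)\le n\theta_nP/2$.

\begin{lem}\label{lem:layers}
For every good sequence the following hold.
\begin{enumerate}
\item $\langle\X-\A_k,\X-\A_k\rangle\to Q_k$, $\ \langle\X_k,\X_k\rangle\to B_k$, and $\langle\X_j,\X_k\rangle=0$ for $j\ne k$. In particular $\X\approx\X_1+\dots+\X_K$.
\item $i(S|\F_k)=i_k(S)+o(1)$ for all $S$.
\item If $\Y=H\X+\Z$ and $S=H^\T H\prec T_{k+1}$, then $M(S|\F_k)\to\Psi(Q_k,S)$ and
\[
\E[\X|\F_k,\Y]\approx\A_k+Q_kH^\T(I+HQ_kH^\T)^{-1}(\Y-H\A_k).
\]
\end{enumerate}
\end{lem}

\begin{dfn}
Layer $j$ \emph{saturates} $S$ if $B_j\big(\Psi(S,Q_j)-\Psi(S_j,Q_j)\big)B_j\preceq0$.
\end{dfn}
This compares $S$ with receiver $j$ in the directions used by layer $j$, with the later layers counted as Gaussian noise.

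\subsection{Main Results}
In DPC, receiver $k$ decodes the auxiliary codeword
\begin{equation}\label{eq:U}
\U_k=\X_k+B_kH_k^\T(I+H_kQ_{k-1}H_k^\T)^{-1}H_k\,(\X_1+\dots+\X_{k-1}).
\end{equation}
An arbitrary code only has to deliver $W_k$, and on a non-degraded channel the receiver need not be able to recover the earlier layers. Nevertheless, it always obtains this particular combination of them.

\begin{thm}\label{thm:dpc}
For every good sequence there is side information $\Theta'$, containing $\Theta$ and independent of the channel noises, such that $I(\Theta';\X,W^K)=o(n)$ and
\[
\E[\U_k\,|\,\Y_k,W_k,\Theta']\approx\U_k\qquad\text{for }k=1,\dots,K.
\]
\end{thm}
Receiver $k$ can substitute its decoded message for $W_k$. It then recovers $\U_k$ within distance $o(\sqrt n)$, with probability tending to one.

\begin{rem}
The layers cannot be defined without side information. In a scalar two-user random superposition code with $0<\beta<1$, multiply the cloud center by a sign given by one bit of $W_2$. The sequence remains good, but $\E[\X|W_1]\approx0$. So $S=0$ must be excluded from \eqref{eq:main2}. For the same reason, $\gamma=0$ should be excluded from the equality in \cite[Theorem 7]{BSPS}.
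\end{rem}

When layers are singular, the conditional mutual information is determined beyond the range of Corollary \ref{cor:mi}. The exact condition is as follows.

\begin{thm}\label{thm:sat}
Let $S\succeq0$ and $0\le k<K$. Every good sequence satisfies $i_j(S)\to C(S,Q_j)$ for all $j\ge k$ if and only if each of the layers $k+1,\dots,K$ saturates $S$.
\end{thm}

\subsection{Proofs for the Layers of a Good Code}
\begin{IEEEproof}[Proof of Lemma \ref{lem:layers}]
1) For $k\ge1$ the first limit is the choice of $\theta_n$. For $k=0$, we have $\langle\X,\X\rangle\succeq M_0(0)\to Q_0$ by \eqref{eq:main1}, and $\Tr\langle\X,\X\rangle\le\Tr Q_0$. The other claims follow from the orthogonality of martingale differences.

2) We have $0\le n\,i_k(S)-n\,i(S|\F_k)=I(\Theta;\Y_S|W^k)\le I(\Theta;\X)$.

3) By 1), the error matrix of the stated linear estimator tends to $\Psi(Q_k,S)$. For small fixed $\theta>0$ and large $n$,
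\[
M(S|\F_k)=M_k(S+\theta_nI)\succeq M_k(S+\theta I)\to\Psi(Q_k,S+\theta I).
\]
Letting $\theta\to0$ shows that the linear estimator is asymptotically optimal. By the orthogonality principle it is close to the conditional mean.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dpc}]
Receiver $k$ learns as much about $W_k$ as it would if it knew the earlier messages. We differentiate this fact in the SNR. To separate the terms we add a weak observation of the interference, a device familiar from Bayesian inference \cite{Barbier}.

Fix $k$ and write $H=H_k$, $S=S_k$, $W=W_k$ and $\A=\A_{k-1}$. Fix $\eta\in(0,1)$. Below, $c$ does not depend on $\eta$ or $n$, and $o(1)$ refers to $n\to\infty$ with $\eta$ fixed. For $(\gamma,\lambda)\in[1-\eta,1]\times[0,\sqrt\eta]$ let
\[
\Y=\sqrt\gamma H\X+\Z,\qquad O=(\Theta,\ \Y,\ \sqrt\lambda\A+\Z'),\qquad\psi(\gamma,\lambda)=\tfrac1nI(W;O).
\]
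Let $\nn{\V}^2$ be the average of $\frac1n\E\|\V\|^2$ over this rectangle, and put
\[
D\V=\E[\V|O,W]-\E[\V|O].
\]
The map $D$ is an orthogonal projection and vanishes on functions of $O$. The I-MMSE relationship for the input $(H\X,\A)$, conditioned on $\Theta$ and on $(\Theta,W)$, gives
\begin{equation}\label{eq:partials}
\partial_\gamma\psi=\tfrac1{2n}\E\|HD\X\|^2\le c,\qquad\partial_\lambda\psi=\tfrac1{2n}\E\|D\A\|^2 .
\end{equation}

\emph{Step 1: Bounds on the derivatives.}
Let $g(\gamma)=C(\gamma S,Q_{k-1})-C(\gamma S,Q_k)$, so that $g(1)=R_k^*$. Fano's inequality gives $\psi(1,\lambda)\ge\frac1nI(W;\Y_k)\ge g(1)-o(1)$.

In the other direction, $\A$ is a function of $\F_{k-1}$, and $I(W;\F_{k-1})\le I(\X;\Theta)=o(n)$. Lemma \ref{lem:layers} and Corollary \ref{cor:mi} therefore give
\[
\psi(\gamma,\lambda)\le\tfrac1nI(W;\F_{k-1},\Y)=i(\gamma S|\F_{k-1})-i(\gamma S|\F_k)+o(1)=g(\gamma)+o(1).
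\]
Both bounds are uniform in $\lambda$. With \eqref{eq:partials} they imply
\[
\psi(\gamma,\sqrt\eta)-\psi(\gamma,0)\le\psi(1,\sqrt\eta)-\psi(1,0)+c\eta\le c\eta+o(1).
\]
Averaging \eqref{eq:partials} over the rectangle, and writing $m=2[g(1)-g(1-\eta)]/\eta$, we obtain
\begin{equation}\label{eq:two}
\nn{HD\X}^2\ge m-o(1),\qquad\nn{D\A}^2\le c\sqrt\eta+o(1).
\end{equation}

\emph{Step 2: The receiver knows the innovation.}
Let
\[
\X^-=\E[\X|\F_{k-1},O],\qquad\X^+=\E[\X|\F_k,O],\qquad\V=\X^+-\X^-.
\]
Given $\F_{k-1}$, the last component of $O$ carries no further information. For $\gamma<1$ we have $\gamma S\prec T_k$, so part 3) of Lemma \ref{lem:layers} applies to both $\X^-$ and $\X^+$. By bounded convergence its conclusions also hold on average over the rectangle.

First, $\frac1n\E\|H\V\|^2=\Tr S[M(\gamma S|\F_{k-1})-M(\gamma S|\F_k)]\to2g'(\gamma)$, so $\nn{H\V}^2\to m$. Second, up to an error $o(1)$, $\X^-$ is a linear combination of $\A$ and $\Y$ with bounded coefficients. Thus \eqref{eq:two} gives $\nn{HD\X^-}\le c\eta^{1/4}+o(1)$.

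By the tower property, $D\X=D\V+D\X^-$ and $D\V=\E[\V|O,W]$. Using \eqref{eq:two} again,
\[
\nn{H\,\E[\V|O,W]}\ge\nn{H\V}-c\eta^{1/4}-o(1).
\]
The orthogonality principle then gives
\begin{equation}\label{eq:innov}
\nn{H\V-H\,\E[\V|O,W]}^2\le c\eta^{1/4}+o(1).
\end{equation}

\emph{Step 3: The innovation determines $\U_k$.}
Put
\[
F_j=\sqrt\gamma\,Q_jH^\T(I+\gamma HQ_jH^\T)^{-1},\qquad G_\gamma=\sqrt\gamma\,B_kH^\T(I+\gamma HQ_{k-1}H^\T)^{-1}.
\]
Direct multiplication shows that
\[
I-\sqrt\gamma F_kH=(I+\gamma Q_kS)^{-1},\qquad F_{k-1}-F_k=(I+\gamma Q_kS)^{-1}G_\gamma.
\]
Subtracting the two linear estimators gives
\[
H\V\approx(I+\gamma HQ_kH^\T)^{-1}H\big(\X_k+\sqrt\gamma\,G_\gamma H\A-G_\gamma\Y\big).
\]
Here $\Y$ is part of $O$, $\ \|\sqrt\gamma G_\gamma-G_1\|\le c\eta$, and $\U_k=\X_k+G_1H\A$. So \eqref{eq:innov} also holds with $\U_k$ in place of $\V$.

By part 1) of Lemma \ref{lem:layers}, $\U_k$ is close to its projection on the range of $B_k$. By Lemma \ref{lem:dual}, $H$ is injective on that range. We may therefore drop the factor $H$.

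Every $O$ in the rectangle is a degraded version of $(\Theta,\Y_k,\eta^{1/4}\A_{k-1}+\Z'_k)$. Hence the normalized MMSE of $\U_k$, given this triple and $W_k$, is at most $c\eta^{1/4}+o(1)$.

Now let $\eta=\eta_n\to0$ slowly enough, and let $\Theta'$ consist of $\Theta$ and the $K$ observations $\eta_n^{1/4}\A_{k-1}+\Z_k'$. Then $I(\Theta';\X,W^K)\le nP(\theta_n+K\sqrt{\eta_n})/2=o(n)$, as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sat}]
To replace a nearly Gaussian interference by a Gaussian one, we follow Polyanskiy and Wu \cite{PW}; see also \cite{BPS}. We use two facts about the quadratic Wasserstein distance $\mathcal W_2$ on $\mathbb R^d$.
\begin{itemize}
\item Talagrand's inequality \cite{Tal}: $\mathcal W_2^2(\pi,\mathcal N(0,\Sigma))\le2\lambda_{\max}(\Sigma)D(\pi\|\mathcal N(0,\Sigma))$ for every distribution $\pi$.
\item By \cite[Corollary 4]{PW}, if $\E\|V\|^2\le p$ and $\E\|V'\|^2\le p$, and $Z$ is independent standard Gaussian noise, then
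\begin{equation}\label{eq:pw}
|h(V+Z)-h(V'+Z)|\le7\sqrt{d+p}\;\mathcal W_2(V+Z,V'+Z).
\end{equation}
\end{itemize}

\emph{Sufficiency.}
Fix a good sequence and $j\ge1$. Let $\Pi$ be the orthogonal projection on the range of $B_j$, and set
\[
\varphi(\Gamma)=\tfrac1nI\big(\Pi\X_j;\Gamma^{1/2}\Pi\X_j+\Z\,\big|\,\F_{j-1}\big).
\]
We claim that whenever $i_j(S)\to C(S,Q_j)$,
\begin{equation}\label{eq:transfer}
i_{j-1}(S)-i_j(S)=\varphi(\Psi(S,Q_j))+o(1).
\end{equation}

Let $\G$ be independent of everything else, with i.i.d.\ columns $\mathcal N(0,I+S^{1/2}Q_jS^{1/2})$. By Lemma \ref{lem:layers}, $\Y_S-S^{1/2}\A_j$ has the second moment matrix of $\G$ up to $o(1)$, and its entropy given $\F_j$ is $h(\G)+o(n)$. Its conditional divergence from $\G$ is therefore $o(n)$.

Put $\Y'=S^{1/2}\A_j+\G$. By Talagrand's inequality, the laws of $\Y_S$ and $\Y'$ given $\F_j$ are at mean squared distance $o(n)$. By convexity of $\mathcal W_2^2$, so are their laws given $\F_{j-1}$. Both variables contain independent standard noise. Applying \eqref{eq:pw} conditionally, and then the Cauchy--Schwarz inequality, gives $h(\Y_S|\F_{j-1})=h(\Y'|\F_{j-1})+o(n)$. Thus
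\[
h(\Y_S|\F_{j-1})-h(\Y_S|\F_j)=I(\X_j;S^{1/2}\X_j+\G\,|\,\F_{j-1})+o(n).
\]
The channel on the right has SNR matrix $\Psi(S,Q_j)$. Since $\X_j\approx\Pi\X_j$, one more use of \eqref{eq:pw} proves \eqref{eq:transfer}.

The difference $C(\Gamma,\langle\Pi\X_j,\Pi\X_j\rangle)-\varphi(\Gamma)$ depends only on $\Pi\Gamma\Pi$. It is nonnegative and nondecreasing, because the MMSE matrix is at most the linear one. By Corollary \ref{cor:mi} and \eqref{eq:transfer} with $S=T_j$, it tends to zero at $\Gamma=\Psi(T_j,Q_j)$.

If layer $j$ saturates $S$, then \eqref{eq:prop} gives $\Pi\Psi(S,Q_j)\Pi\preceq\Pi\Psi(T_j,Q_j)\Pi$. The difference then also tends to zero at $\Psi(S,Q_j)$. By \eqref{eq:transfer} and \eqref{eq:alg}, $i_j(S)\to C(S,Q_j)$ now implies $i_{j-1}(S)\to C(S,Q_{j-1})$. Downward induction from $i_K(S)\to0$ completes this direction.

\emph{Necessity.}
Suppose that layer $j>k$ does not saturate $S$. By \eqref{eq:alg},
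\[
B_j^{1/2}\Psi(S,Q_{j-1})B_j^{1/2}=I-\big(I+B_j^{1/2}\Psi(S,Q_j)B_j^{1/2}\big)^{-1},
\]
and the same holds with $S_j$ in place of $S$. So some $v$ in the range of $B_j$ satisfies $v^\T\Psi(S,Q_{j-1})v>v^\T\Psi(S_j,Q_{j-1})v$.

For small $s>0$ we have $Q'=Q_{j-1}-svv^\T\succeq Q_j$. Insert $Q'$ into the chain $(Q_k)$ and apply the DPC theorem, with both parts of layer $j$ assigned to receiver $j$. The resulting sequence is good. Bounding the information in the first part of $W_j$ by its rate, and the rest by the Gaussian value, gives
\[
\limsup i_{j-1}(S)\le C(S_j,Q_{j-1})-C(S_j,Q')+C(S,Q').
\]
By the choice of $v$, the right side is less than $C(S,Q_{j-1})$ for small $s$.
\end{IEEEproof}

\section{Summary and Conclusions}\label{sec:summary}
On every MIMO Gaussian BC, all good codes have the MMSE matrix of a superposition code on the intervals of the enhanced channel. For distinct weights they also have the layers and the auxiliary codewords of a dirty paper code, up to side information of zero rate. The scalar conclusion that good codes agree at every SNR fails for matrices. For layers of full rank we have found exactly where the mutual information of all good codes agrees, and its largest value elsewhere.

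Two questions are not settled here. The first is the smallest value of $i_0(S)$ outside the intervals. The second is the set on which $i_0(S)$ alone is common to all good codes when some layers are singular. Already for two orthogonal links this involves the noisy sum of two good codewords, for which lattice codes and random codes behave differently \cite{NG}.

\appendix
\subsection{Proof of Lemma \ref{lem:cross}}\label{app:cross}
Let $S\preceq S'$. The observation $\Y_{S'}$ is equivalent to $\Y_S$ together with a further observation of SNR matrix $S'-S$. Estimate $\X-\E[\X|\Y_S,V]$ from the latter, using one linear map for all columns. The best such map gives
\[
M(S'|V)\preceq\Psi\big(M(S|V),S'-S\big).
\]
Taking $S=0$ shows that $M(S'|V)$ lies in the image of $\Psi(\cdot,S')$, so $\Qt(S')$ exists and is unique. By \eqref{eq:alg}, the display then reads $\Psi(\Qt(S'),S')\preceq\Psi(\Qt(S),S')$. Hence $\Qt(S')\preceq\Qt(S)\preceq M(0|V)$.

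At every point $T$ of the segment from $S$ to $S'$ we now have $\Psi(\Qt(S'),T)\preceq M(T|V)\preceq\Psi(\Qt(S),T)$. Integrating along the segment gives \eqref{eq:cross}.

\subsection{Proof of Lemma \ref{lem:dual}}\label{app:dual}
The gradient of \eqref{eq:mac} in $\Sigma_k$ is $H_kN_kH_k^\T$. With our scaling, first-order optimality gives
\begin{equation}\label{eq:kkt}
H_kN_kH_k^\T\preceq I,\qquad H_kN_kH_k^\T\Sigma_k=\Sigma_k,\qquad\sum_k\Tr\Sigma_k=P.
\end{equation}
The first condition is equivalent to $S_k\preceq T_k$. From \eqref{eq:def} we read off the ordering of the $T_k$, the value $Q_K=0$, the first identity in \eqref{eq:prop}, and
\[
B_k=\mu_k(\Phi_{k-1}^{-1}-\Phi_k^{-1})=\mu_k\Phi_k^{-1}H_k^\T\Sigma_kH_k\Phi_{k-1}^{-1}\succeq0.
\]
By \eqref{eq:kkt},
\[
P=\sum_k\Tr\big[N_k(\Phi_k-\Phi_{k-1})\big]=\sum_j(\mu_j-\mu_{j+1})\Tr(I-\Phi_j^{-1})=\Tr(\mu_1I-N_1)=\Tr Q_0.
\]
Also by \eqref{eq:kkt}, $(I+H_kQ_kH_k^\T)\Sigma_k=\mu_kH_k\Phi_k^{-1}H_k^\T\Sigma_k$. Therefore
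\[
\Psi(S_k,Q_k)B_k=H_k^\T(I+H_kQ_kH_k^\T)^{-1}H_kB_k=H_k^\T\Sigma_kH_k\Phi_{k-1}^{-1}=(N_k+Q_k)^{-1}B_k,
\]
and $(N_k+Q_k)^{-1}=\Psi(T_k,Q_k)$. This proves \eqref{eq:prop}, and with \eqref{eq:alg} the formula for $R_k^*$.

The last display shows that $H_kB_kv=0$ implies $B_kv=0$. If $B_k\succ0$, it gives $\Psi(S_k,Q_k)=\Psi(T_k,Q_k)$, so $S_k=T_k$.

\subsection{Proof of Lemma \ref{lem:tree}}\label{app:tree}
Fix $\theta\in(0,1)$. For now, multiply all the $Q'_l$ by $1-\theta$, recompute the rates $r_l$, and multiply them by $1-\theta$ as well.

Let $w=(w_1,\dots,w_L)$, where $w_l$ takes $m_l=\lceil e^{nr_l}\rceil$ values and belongs to the user who owns step $l$. For each prefix $(w_1,\dots,w_l)$, draw an independent word with i.i.d.\ columns $\mathcal N(0,Q'_{l-1}-Q'_l)$. The codeword $\boldsymbol x(w)$ is the sum of the $L$ words along its path.

Since $S_1\prec\dots\prec S_K$, successive decoding has vanishing average error probability over this ensemble, by the superposition coding theorem \cite{Bergmans}. The power constraint holds with probability tending to one.

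Fix $S$ and let $u$ be the minimum in \eqref{eq:tree}. Averaged over the messages, the second moment matrix of the sum of the last $L-l$ words tends to $Q'_l$ in probability. Bound the information in the first $l$ indices by their rate, and the rest by the Gaussian value. This gives $i_0(S)\le u+o(1)$ with probability tending to one.

For the reverse bound, let $p_l$ be the ensemble density of $\Y_S$ given the first $l$ transmitted words, evaluated at the received output. For each codebook,
\[
n\,i_0(S)=-\E\log\Big(\frac1{m_1\cdots m_L}\sum_{w'}\frac{p(\Y_S|\boldsymbol x(w'))}{p_L}\Big).
\]
Average over the codebook, and condition on the transmitted words and on $\Y_S$. At most $m_{l+1}\cdots m_L$ messages $w'$ share a prefix of length exactly $l$ with the true message. For each of them, $p(\Y_S|\boldsymbol x(w'))$ has conditional mean $p_l$. Jensen's inequality gives
\[
n\,\E\,i_0(S)\ge-\E\log\sum_{l=0}^L\frac{p_l}{m_1\cdots m_l\,p_L}\ge\E\min_l\Big[n\sum_{j\le l}r_j+\log\frac{p_L}{p_l}\Big]-\log(L+1).
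\]
Each $\log(p_L/p_l)$ is a sum of $n$ i.i.d.\ terms with mean $C(S,Q'_l)$ and finite variance. Hence $\E\,i_0(S)\ge u-O(n^{-1/2})$.

Since $i_0(S)$ is bounded, the two bounds show that it tends to $u$ in probability. A diagonal choice over $\theta\to0$ and a countable dense set of matrices $S$ produces a good sequence satisfying \eqref{eq:tree} on that set. The uniform Lipschitz bound extends \eqref{eq:tree} to all $S$.

\end{document}
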